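\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\bs}{\bar\sigma}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\spl}{\mathfrak{sp}}
\newcommand{\Kum}{\mathrm{Kum}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\pr}{pr}

\newtheorem{Main}{Theorem}
\renewcommand{\theMain}{\Alph{Main}}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Cor}[Lem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Deformations of the tangent bundle]{Deformations of the tangent bundle of all known hyper-K\"ahler manifolds}
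\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Kuranishi space of the tangent bundle of every hyper-K\"ahler manifold of known deformation type and dimension at least four. For the types $\mathrm{K3}^{[n]}$, OG6 and OG10 the tangent bundle is infinitesimally rigid. For the type $\Kum_n$, for every $n\ge2$, the Kuranishi space is the non-reduced point $\Spec\C[t_1,\dots,t_4]/(t_1,\dots,t_4)^2$. We also prove that the tangent bundle of any hyper-K\"ahler manifold with $b_2\geq4$ and $b_3\neq0$ is obstructed.
\end{abstract}

\maketitle

\section{Introduction}

A hyper-K\"ahler manifold is a simply connected compact K\"ahler manifold $X$ such that $H^0(X,\Omega^2_X)$ is spanned by a symplectic form $\sigma$. We write $\dim X=2n$ and assume $n\ge 2$. The known deformation types are $\mathrm{K3}^{[n]}$, $\Kum_n$, OG6 and OG10. The tangent bundle $T_X$ is the basic example of a stable hyperholomorphic bundle. We denote by $\Def(T_X)$ its Kuranishi space, with $X$ fixed.

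\subsection*{Previous results}
Verbitsky \cite{V3} asked for the dimension of $\Def(T_X)$ when $X$ is a Hilbert scheme of points on a K3 surface. The question also arises in Charles's work on the Lefschetz standard conjecture \cite{Ch}. The best results known to us concern fourfolds.
\begin{itemize}
\item Gavran \cite{Ga} proved that $\Ext^1(T_X,T_X)=0$ for $X$ of type $\mathrm{K3}^{[2]}$. The same statement for all $\mathrm{K3}^{[n]}$ is recorded as an expectation in \cite{Bo}.
\item Bottini \cite{Bo} proved that, for $X$ of type $\Kum_2$, some class in $\Ext^1(T_X,T_X)$ has non-zero Yoneda square, so that $\Def(T_X)$ is singular. He found a two-dimensional subspace of $H^1(X,\Omega^2_X)$ whose non-zero elements are such classes. Neither $\Ext^1(T_X,T_X)$ nor the dimension of $\Def(T_X)$ is determined there.
\end{itemize}

\subsection*{New results}
We determine $\Def(T_X)$, with its scheme structure, for all known types.

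\begin{Main}\label{thmA}
Let $X$ be a hyper-K\"ahler manifold of dimension $2n\geq4$.
\begin{enumerate}
\item If $X$ is of type $\Kum_n$, then $\dim\Ext^1(T_X,T_X)=4$, the linear map
\[
\Sym^2\Ext^1(T_X,T_X)\longrightarrow\Ext^2(T_X,T_X)
\]
defined by the Yoneda square is injective, and
\[
\Def(T_X)\cong\Spec \C[t_1,t_2,t_3,t_4]/(t_1,t_2,t_3,t_4)^2 .
\]
\item If $X$ is of type $\mathrm{K3}^{[n]}$, $\mathrm{OG6}$ or $\mathrm{OG10}$, then $\Ext^1(T_X,T_X)=0$.
\end{enumerate}
\end{Main}

Thus in the Kummer case, in every dimension, \emph{every} non-zero first-order deformation of $T_X$ is obstructed. If $X$ is projective, then $[T_X]$ is an isolated point of the moduli space of stable sheaves for any polarization. This point has length $5$ in case (1) and is reduced in case (2).

The symplectic form gives $\mathcal End(T_X)\cong\Omega_X^2\oplus\Sym^2\Omega_X$, and hence
\begin{equation}\label{eq:split}
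\Ext^1(T_X,T_X)\cong H^{2,1}(X)\oplus H^1(X,\Sym^2\Omega_X).
\end{equation}
Write $\gamma_\alpha$ for the extension class corresponding to $\alpha\in H^{2,1}(X)$. Theorem \ref{thmA} follows from one theorem about each summand.

The first holds for every deformation type. The Lie algebra $\so(H^{1,1}(X))$ of the Beauville--Bogomolov form acts on $H^{2,1}(X)$ through the Looijenga--Lunts--Verbitsky algebra. It preserves the symplectic form
\[
\psi(\alpha,\beta)=\int_X\alpha\,\beta\,\sigma^{n-2}\bs^{\,n-1}.
\]
We show that the moment map of this action factors through the Yoneda square.

\begin{Main}\label{thmB}
Let $X$ be any hyper-K\"ahler manifold of dimension at least $4$. For each $R\in\so(H^{1,1}(X))$ there is a linear form $\ell_R$ on $\Ext^2(T_X,T_X)$ such that
\[
\ell_R(\gamma_\alpha\circ\gamma_\alpha)=\psi(\alpha,R\alpha)\qquad\text{for all }\alpha\in H^{2,1}(X).
\]
If $b_2(X)\geq4$, this quadratic form is non-degenerate for some $R$. In particular, if $b_2(X)\ge4$ and $b_3(X)\neq0$, then $T_X$ is obstructed and $\Def(T_X)$ is singular.
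\end{Main}

\begin{Main}\label{thmC}
If $X$ is of known deformation type and $\dim X\geq4$, then $H^1(X,\Sym^2\Omega_X)=0$.
\end{Main}

The dimension hypothesis is necessary: on a K3 surface this group has dimension $90$.

The reduction to one manifold in each deformation class by twistor lines is the one used in \cite{Ga,Bo}. The idea of looking for obstructed classes in $H^1(X,\Omega_X^2)$ is Bottini's. Our proofs do not use the theorems of \cite{Ga,Bo}.

Section \ref{sec:obs} proves Theorem \ref{thmB} and deduces Theorem \ref{thmA} from Theorems \ref{thmB} and \ref{thmC}. Sections \ref{sec:A1}--\ref{sec:OG10} prove Theorem \ref{thmC}.

\section{Preliminaries}

For a smooth variety or complex manifold $M$, put $\cS_M=\Sym^2\Omega_M$. A \emph{tensor bundle} on a hyper-K\"ahler manifold $X$ is a bundle associated with $(T_X,\sigma)$ by a finite-dimensional algebraic representation of $\mathrm{Sp}_{2n}(\C)$. We use three standard facts.

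\begin{enumerate}
\item[(F1)] \emph{Deformation invariance.} The number $h^1(X,\cS_X)$ depends only on the deformation type of $X$. Indeed, tensor bundles are hyperholomorphic for every hyper-K\"ahler metric, so the dimensions of their cohomology groups are constant along twistor lines \cite[\S8]{V1}. Deformation equivalent hyper-K\"ahler manifolds are joined by a chain of twistor lines \cite[Theorem 3.1]{V2}.
\item[(F2)] \emph{Bochner's principle} (see \cite{Be}). The tensor bundle associated with a non-trivial irreducible representation has no non-zero holomorphic section.
\item[(F3)] \emph{Depth.} Let $F$ be a vector bundle on a smooth variety $M$, and let $Z\subset M$ be closed of codimension at least $c$. Then $H^i(M,F)\to H^i(M\setminus Z,F)$ is bijective for $i\leq c-2$ and injective for $i=c-1$.
\end{enumerate}
By (F1), it suffices to prove Theorem \ref{thmC} for one projective manifold of each type. Cohomology of non-complete varieties is algebraic unless we say otherwise.

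The next lemma is a form of Verbitsky's vanishing and Lefschetz theorems \cite{V4,V1}. We include a proof of the version we need.

\begin{Lem}\label{lem:van}
Let $F$ be a tensor bundle on a hyper-K\"ahler manifold $X$ of dimension $2n$.
\begin{enumerate}
\item If $E$ is a non-zero effective divisor, then $H^j(X,F(-E))=0$ for $j<n$.
\item The map $\bs^{\,n-1}\colon H^1(X,F)\to H^{2n-1}(X,F)$ is an isomorphism.
\end{enumerate}
\end{Lem}

\begin{proof}
Fix a hyper-K\"ahler metric with K\"ahler form $\omega$. Let $L$ be $\cO_X(-E)$ or $\cO_X$, with a Hermitian metric whose curvature $\Theta_L$ is harmonic. The unit quaternions act on the harmonic $2$-forms. Each non-trivial irreducible summand is three-dimensional and contains a non-zero form of type $(2,0)$, so the only one is $\langle\omega,\sigma,\bs\rangle$. Hence
\[
i\Theta_L=\eta+\lambda\omega,
\]
where $\eta$ is invariant, that is, lies pointwise in $\spl(n)\subset\Lambda^2$. The constant $\lambda$ has the sign of $\deg_\omega L$. The $2$-form part of the curvature of $F$ also lies in $\spl(n)$.

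The metric is Ricci-flat and $\Lambda^{0,*}$ is its spinor bundle. The Lichnerowicz formula for the Dolbeault Laplacian $\square$ of $F\otimes L$ on $(0,j)$-forms is therefore
\[
2\,\square=\nabla^*\nabla+c+2\lambda(j-n),
\]
where $c$ is Clifford multiplication by the $\spl(n)$-part of the curvature of $F\otimes L$. Clifford multiplication by an element of $\spl(n)$ is a constant multiple of its natural action on $\Lambda^{0,*}$, which is a derivation killing $\bs$. Also $\bs$ is parallel. So $c$ and $\nabla^*\nabla$ commute with $\bs\wedge(\cdot)$, and
\[
\square(\bs\wedge s)=\bs\wedge\square s+2\lambda\,\bs\wedge s .
\]

In (1) we have $\lambda<0$. If $s$ is harmonic, then $\bs\wedge s=0$ because $\square\geq0$. Wedging with $\bs$ is injective on $\Lambda^{0,j}$ for $j<n$, so $s=0$ in these degrees. In (2) we have $\lambda=0$, and the bundle isomorphism $\bs^{\,n-1}\colon\Lambda^{0,1}\otimes F\to\Lambda^{0,2n-1}\otimes F$ commutes with $\square$.
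\end{proof}

\begin{Cor}\label{cor:even}
If $\iota$ is a symplectic involution of $X$, then $H^1(X,\cS_X)^\iota$ has even dimension.
\end{Cor}

\begin{proof}
The form $\sigma$ induces a non-degenerate symmetric pairing $\langle\ ,\ \rangle$ on $\cS_X$. The form $(x,y)\mapsto\int_X\langle x\cup y\rangle\,\sigma^n\bs^{\,n-1}$ on $H^1(X,\cS_X)$ is skew-symmetric and $\iota$-invariant. It is non-degenerate by Serre duality and Lemma \ref{lem:van}(2). The two eigenspaces of $\iota$ are orthogonal, so each is symplectic.
\end{proof}

\section{The Yoneda square}\label{sec:obs}

In this section $X$ is any hyper-K\"ahler manifold of dimension $2n\geq4$. Put $V=H^{1,1}(X)$, and scale the Beauville--Bogomolov bilinear form $q$ so that $q(\sigma,\bs)=1$. Recall that $H^{3,0}=H^{0,3}=0$.

The skew-symmetric form $\psi$ is non-degenerate. Indeed, $\sigma^{n-i}\colon H^{i,j}\to H^{2n-i,j}$ is bijective for $i\le n$, since it comes from an isomorphism of sheaves. Combining this with its complex conjugate shows that $\sigma^{n-2}\bs^{\,n-1}\colon H^{2,1}\to H^{2n-2,2n-1}$ is bijective, and we apply Serre duality.

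\subsection{Operators on cohomology}
Let $L_x$ denote cup product with $x\in H^2(X,\C)$. Let $\mathfrak g$ be the complex Lie algebra generated by the Lefschetz operators and their duals. We use the following theorem of Looijenga--Lunts \cite[\S4]{LL} and Verbitsky \cite{V2}. The degree-preserving part of $\mathfrak g$ is $\bar{\mathfrak g}\oplus\C H$, where $H$ acts on $H^k$ by $k-2n$. The algebra $\bar{\mathfrak g}$ acts by derivations, and restriction to $H^2$ identifies it with $\so(H^2(X,\C),q)$. In particular, a degree-preserving element of $\mathfrak g$ that kills $H^0$ lies in $\bar{\mathfrak g}$.

Let $\Lambda\colon\Omega^i_X\to\Omega_X^{i-2}$ be contraction with the Poisson bivector, normalized by $[L_\sigma,\Lambda]=i-n$ on $\Omega^i_X$. On cohomology it is a linear combination of the dual Lefschetz operators of the K\"ahler forms $\omega_J,\omega_K$ of a hyper-K\"ahler metric. So $\Lambda$ and its conjugate $\bar\Lambda$ lie in $\mathfrak g$. For $v\in V$ define
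\[
f_v=[L_v,\Lambda],\qquad e_v=[L_v,\bar\Lambda],\qquad h=[L_\sigma,\Lambda]-[L_{\bs},\bar\Lambda].
\]
These operators lie in $\bar{\mathfrak g}$. The first two have bidegrees $(-1,1)$ and $(1,-1)$, and $h$ acts on $H^{i,j}$ by $i-j$. We have $f_v\sigma=nv-(n-1)v=v$. Using conjugation, bidegrees and skew-symmetry for $q$, we obtain, for $z\in V$,
\[
\begin{aligned}
f_v\sigma&=v,& f_vz&=-q(v,z)\bs,& f_v\bs&=0,\\
e_v\bs&=v,& e_vz&=-q(v,z)\sigma,& e_v\sigma&=0.
\end{aligned}
\]

Regard $\so(V)$ as the subalgebra of $\bar{\mathfrak g}$ killing $\sigma$ and $\bs$. It commutes with $h$, so it preserves $H^{2,1}$. It acts by derivations and kills $\sigma^n\bs^n$, so it preserves $\psi$. It is spanned by the elements
\[
R_{v,w}\colon z\mapsto q(v,z)w-q(w,z)v\qquad(v,w\in V).
\]
The formulas above give $[e_v,f_w]=R_{v,w}-\frac12q(v,w)h$ on $H^2$, hence in $\bar{\mathfrak g}$. Since $e_v(H^{2,1})\subset H^{3,0}=0$, we get
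\begin{equation}\label{eq:cliff}
e_vf_w=R_{v,w}-\tfrac12q(v,w)\qquad\text{on }H^{2,1}.
\end{equation}

Let $\alpha\in H^{2,1}$ and $\xi\in H^{1,2}$. The classes $\alpha\xi\sigma^{n-1}\bs^{\,n-2}$ and $\alpha\xi\sigma^{n-2}\bs^{\,n-1}$ vanish for reasons of type. Apply the derivation $f_v$ to the first and $e_v$ to the second. Since $f_v\xi=0$ and $e_v\alpha=0$, this gives
\begin{equation}\label{eq:adj}
\int_X(f_v\alpha)\,\xi\,\sigma^{n-1}\bs^{\,n-2}
=-(n-1)\int_X\alpha\,\xi\,v\,\sigma^{n-2}\bs^{\,n-2}
=\psi(\alpha,e_v\xi).
\end{equation}

\subsection{Proof of Theorem \ref{thmB}}
Identify $\Omega_X$ with $T_X$ by $\eta\mapsto\eta^\sharp$, where $\iota_{\eta^\sharp}\sigma=\eta$. The inclusion $\Omega_X^2\subset\mathcal End(\Omega_X)$ underlying \eqref{eq:split} sends a local $2$-form $\varphi$ to $g_\varphi\colon\eta\mapsto\iota_{\eta^\sharp}\varphi$. For local $1$-forms $\eta,\zeta$ we have
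\begin{equation}\label{eq:pointwise}
g_\varphi(\eta)=[L_\eta,\Lambda]\varphi,\qquad
g_\varphi(\eta)\wedge\zeta\wedge\sigma^{n-1}=\eta\wedge g_\varphi(\zeta)\wedge\sigma^{n-1}.
\end{equation}
The first identity holds because $[L_\eta,\Lambda]$ is contraction with a vector and sends $\sigma$ to $\eta$. In the second, both sides are the same constant multiple of $\varphi(\eta^\sharp,\zeta^\sharp)\sigma^n$.

View $v\in V$ as an element of $\Ext^1(\cO_X,\Omega_X)$. The first identity in \eqref{eq:pointwise} gives
\[
\gamma_\alpha\circ v=\pm f_v\alpha\in H^2(X,\Omega_X).
\]
Here and below the signs depend only on conventions. For $v,w\in V$ define a linear form on $\Ext^2(\Omega_X,\Omega_X)$ by
\[
\ell_{v,w}(\varepsilon)=\int_X v\cdot(\varepsilon\circ w)\,\sigma^{n-1}\bs^{\,n-2},
\]
where $\varepsilon\circ w\in H^3(X,\Omega_X)$. Using in turn the second identity in \eqref{eq:pointwise}, then \eqref{eq:adj}, then \eqref{eq:cliff} and $\psi(\alpha,\alpha)=0$, we find
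\[
\ell_{v,w}(\gamma_\alpha\circ\gamma_\alpha)
=\pm\int_X(f_v\alpha)(f_w\alpha)\,\sigma^{n-1}\bs^{\,n-2}
=\pm\psi(\alpha,e_vf_w\alpha)
=\pm\psi(\alpha,R_{v,w}\alpha).
\]
The $R_{v,w}$ span $\so(V)$, so the first assertion follows.

If $q(v,v)\neq0$, then $e_vf_v$ is a non-zero scalar on $H^{2,1}$ by \eqref{eq:cliff}. As $h^{2,1}=h^{1,2}$, both $f_v\colon H^{2,1}\to H^{1,2}$ and $e_v\colon H^{1,2}\to H^{2,1}$ are then bijective. If $b_2\geq4$, we can choose orthogonal non-isotropic vectors $v,w\in V$. Then $R=R_{v,w}$ acts on $H^{2,1}$ as $e_vf_w$, so it is invertible there. The bilinear form $\psi(\alpha,R\beta)$ is thus non-degenerate, and it is symmetric because $R$ preserves $\psi$. If also $b_3\ne0$, some $\gamma_\alpha$ therefore has non-zero square and does not lift to second order. \qed

\subsection{Proof of Theorem \ref{thmA}, given Theorem \ref{thmC}}
By \eqref{eq:split} and Theorem \ref{thmC}, we have $\Ext^1(T_X,T_X)=H^{2,1}(X)$. The Betti number $b_3$ vanishes for $\mathrm{K3}^{[n]}$ \cite{GS}, for OG6 \cite{MRS} and for OG10 \cite{dCRS}. This proves (2).

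For $\Kum_n$ with $n\ge2$ we have $b_2=7$ and $b_3=8$ \cite{Be,GS}. So $\dim V=5$ and $\dim H^{2,1}=4$. The homomorphism $\so(V)\to\spl(H^{2,1},\psi)$ is non-zero by Theorem \ref{thmB}. Both Lie algebras are simple of dimension $10$, so it is an isomorphism. Hence the forms $\psi(\alpha,R\alpha)$ are \emph{all} the quadratic forms on $H^{2,1}$. By Theorem \ref{thmB}, the map $\Ext^2(T_X,T_X)^*\to\Sym^2\Ext^1(T_X,T_X)^*$ dual to the Yoneda square is surjective.

The germ $\Def(T_X)$ is the zero scheme of the Kuranishi map $(\Ext^1(T_X,T_X),0)\to\Ext^2(T_X,T_X)$. This map has no linear term, and its quadratic term is the Yoneda square. Let $\mathfrak m$ be the maximal ideal of $\C\{t_1,\dots,t_4\}$. The ideal $I$ of $\Def(T_X)$ then satisfies $I\subset\mathfrak m^2$ and $I+\mathfrak m^3=\mathfrak m^2$. By Nakayama's lemma, $I=\mathfrak m^2$. \qed

\section{Transversal \texorpdfstring{$A_1$}{A1} singularities}\label{sec:A1}

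By a \emph{$\PP^1$-fibration} we mean a smooth proper morphism of smooth varieties whose fibres are $\PP^1$. We write $T_p$ and $\omega_p$ for the relative tangent and cotangent bundles of such a morphism $p$.

\begin{Lem}\label{lem:P1}
Let $p\colon E_*\to\Delta$ be a $\PP^1$-fibration. Then $p_*\cS_{E_*}=\cS_\Delta$, and there is a natural exact sequence
\[
0\to\Omega_\Delta\to R^1p_*\cS_{E_*}\to p_*T_p\to0 .
\]
\end{Lem}

\begin{proof}
The bundle $\cS_{E_*}$ has a filtration with successive quotients $p^*\cS_\Delta$, $p^*\Omega_\Delta\otimes\omega_p$ and $\omega_p^{2}$. Their degrees on a fibre are $0$, $-2$ and $-4$ on each summand. Relative duality gives $R^1p_*\omega_p=\cO_\Delta$ and $R^1p_*\omega_p^2=(p_*T_p)^*$. Finally, $p_*T_p$ is a bundle of Lie algebras $\mathfrak{sl}_2$, and the Killing form identifies it with its dual.
\end{proof}

Now let a finite group $G$ act on a smooth quasi-projective variety $P$. Assume that the locus $D$ of points with non-trivial stabilizer is smooth of pure codimension $2$, and that these stabilizers have order $2$. Identify the normal bundle $N$ of $D$ with the $(-1)$-eigenbundle of the stabilizers in $T_P|_D$. Put
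\[
Y=P/G,\qquad \Delta=D/G,\qquad X_*=(\Bl_DP)/G .
\]
Let $\pi\colon X_*\to Y$ be the natural resolution. Its exceptional divisor is a $\PP^1$-fibration $p\colon E_*\to\Delta$, whose pull-back along the \'etale map $D\to\Delta$ is $\PP(N)$. Restricting symmetric forms to $N$ gives maps
\[
r_i\colon H^i(P,\cS_P)^G\longrightarrow H^i(D,\Sym^2N^*)^G .
\]

\begin{Prop}\label{prop:A1}
Suppose that $r_0$ is surjective and $r_1$ is injective. Then the natural map from $H^1(X_*,\cS_{X_*})$ to $Q\coloneqq H^0(\Delta,R^1p_*\cS_{E_*})$ is injective. Moreover, there is an exact sequence
\[
0\to H^0(D,\Omega_D)^G\to Q\to H^0(D,\mathcal End_0N)^G ,
\]
where $\mathcal End_0$ denotes trace-free endomorphisms.
\end{Prop}

\begin{proof}
The exact sequence follows from Lemma \ref{lem:P1}. For the injectivity we compute $\pi_*\cS_{X_*}$ and $R^1\pi_*\cS_{X_*}$.

Near a point of $D$, choose \'etale coordinates $x,y,z_1,\dots,z_k$ in which the involution changes the signs of $x,y$ and fixes the $z_i$. \'Etale locally on $Y$, the map $\pi$ is the product of $\mathbb A^k$ with the minimal resolution $T\to\mathbb A^2/\pm1$. The surface $T$ is the total space of $\cO_{\PP^1}(-2)$. It has two charts, with coordinates
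\[
(s,t)=(y/x,\,x^2),\qquad (s',t')=(s^{-1},\,s^2t).
\]

\emph{The direct image.} By Hartogs' theorem, $\pi_*\cS_{X_*}$ consists of the invariant symmetric forms on $P$ that are regular along $E_*$. The forms
\begin{equation}\label{eq:oneforms}
x\,dx=\tfrac12dt,\quad y\,dx=\tfrac s2dt,\quad x\,dy=\tfrac s2dt+t\,ds,\quad y\,dy=\tfrac{s^2}2dt+st\,ds
\end{equation}
are regular. Hence all invariant terms involving some $dz_i$ are regular. For invariant functions $a,b,c$ we have
\[
a\,dx^2+b\,dx\,dy+c\,dy^2=(a+bs+cs^2)\frac{dt^2}{4t}+\text{(regular terms)}.
\]
This is regular exactly when $a,b,c$ vanish on $D$. Writing $\nu\colon P\to Y$ for the quotient map, we obtain an exact sequence
\[
0\to\pi_*\cS_{X_*}\to(\nu_*\cS_P)^G\to(\nu_*\Sym^2N^*)^G\to0 .
\]
The hypotheses on $r_0$ and $r_1$ now give $H^1(Y,\pi_*\cS_{X_*})=0$.

\emph{The first higher direct image.} Let $\tau\colon T\to\PP^1$ be the projection. We have $\tau_*\cO_T=\bigoplus_{j\geq0}\cO(2j)$ and an exact sequence
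\[
0\to\tau^*\cO(-2)\to\Omega_T\to\tau^*\cO(2)\to0.
\]
It follows that $H^1(T,\cO_T)=0$, and that $H^1(T,\Omega_T)$ is spanned by the \v Cech cocycle $ds/s$. It also follows that $H^1(T,\cS_T)$ is a quotient of $H^1(T,\tau^*\cO(-4))$, which has the basis
\[
s^{-1}ds^2,\quad s^{-2}ds^2,\quad s^{-3}ds^2,\quad s^{-1}t\,ds^2 .
\]
The last cocycle is a coboundary in $\cS_T$, since $ds\,dt+ds'\,dt'=-2s^{-1}t\,ds^2$. The other three restrict to a basis of $H^1(\PP^1,\cS_{\PP^1})$ on the zero section, and $ds/s$ restricts to a basis of $H^1(\PP^1,\Omega_{\PP^1})$. So restriction
\[
H^1(T,\Sym^j\Omega_T)\to H^1(\PP^1,\Sym^j\Omega_{\PP^1})
\]
is bijective for $j=0,1,2$. By the K\"unneth formula, the natural map $R^1\pi_*\cS_{X_*}\to R^1p_*\cS_{E_*}$ is an isomorphism. The Leray spectral sequence of $\pi$ finishes the proof.
\end{proof}

\section{Hilbert schemes and generalized Kummer varieties}\label{sec:series}

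We treat the two series together at first.
\begin{itemize}
\item In the Hilbert case, $S$ is a projective K3 surface, $m=n$, $\bar P=S^m$ and $X=S^{[n]}$.
\item In the Kummer case, $S$ is an abelian surface, $m=n+1$, and $\bar P\subset S^m$ and $X\subset S^{[m]}$ are the zero fibres of the summation maps.
\end{itemize}
Let $G=\mathfrak S_m$. Let $P\subset\bar P$ be the open set of tuples with at most one pair of equal entries. Its complement has codimension at least $4$. We are in the situation of Section \ref{sec:A1}. By \cite[\S\S6--7]{Be}, $X_*$ is the open subset of $X$ of subschemes supported at $m-1$ or more points, and its complement has codimension at least $2$. By (F3),
\begin{equation}\label{eq:restr}
H^1(X,\cS_X)\hookrightarrow H^1(X_*,\cS_{X_*}),\qquad H^i(P,\cS_P)=H^i(\bar P,\cS_{\bar P})\quad(i=0,1).
\end{equation}

The locus $D$ is the disjoint union of the diagonals $D_{kl}$. The group $G$ permutes them transitively, and the stabilizer of $D_{12}$ is $G_{12}=\mathfrak S_2\times\mathfrak S_{m-2}$. In both cases the closure $\bar D_{12}\subset \bar P$ is isomorphic to $S^{n-1}$, with $\pr_1$ the projection onto a factor. The complement of $D_{12}$ in $\bar D_{12}$ has codimension at least $2$. The bundle $N$ extends to $\bar D_{12}$ as the bundle of vectors $(v,-v,0,\dots,0)$, which is $\pr_1^*T_S$.

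In the Kummer case put $W=T_0S$, and let $\rho$ be the standard $n$-dimensional representation of $G$. Then $T_0\bar P=W\otimes\rho$.

\begin{Lem}\label{lem:r}
In both cases $r_0$ is surjective and $r_1$ is injective.
\end{Lem}

\begin{proof}
Define $\Phi_i\colon H^i(S,\cS_S)\to H^i(\bar P,\cS_{\bar P})^G$ by $\Phi_i(c)=\sum_k\pr_k^*c$. On $D_{12}$ we have $r_i\Phi_i(c)=2\pr_1^*c$. By the K\"unneth formula and (F3), $r_0\Phi_0$ is bijective and $r_1\Phi_1$ is injective. It remains to show that $\Phi_1$ is surjective.

In the Hilbert case,
\[
\cS_{\bar P}=\bigoplus_k\pr_k^*\cS_S\ \oplus\ \bigoplus_{k<l}\pr_k^*\Omega_S\otimes\pr_l^*\Omega_S .
\]
Since $H^1(S,\cO_S)=H^0(S,\Omega_S)=0$, we get $H^1(\bar P,\cS_{\bar P})=\bigoplus_k\pr_k^*H^1(S,\cS_S)$. Its invariant part is the image of $\Phi_1$.

In the Kummer case,
\[
H^1(\bar P,\cS_{\bar P})=H^1(S,\cO_S)\otimes\rho\otimes\Bigl(\Sym^2W^*\otimes\Sym^2\rho\ \oplus\ \textstyle\bigwedge^2W^*\otimes\bigwedge^2\rho\Bigr).
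\]
For $m\geq3$ the self-dual representation $\rho$ occurs once in $\Sym^2\rho$ and does not occur in $\bigwedge^2\rho$. So the invariant part has dimension $6=h^1(S,\cS_S)$. The injective map $\Phi_1$ is therefore surjective.
\end{proof}

\subsection{Proof of Theorem \ref{thmC} for $\mathrm{K3}^{[n]}$}\label{sec:K3n}
By (F2), the bundles $\Omega_S$ and $\mathcal End_0T_S\cong\cS_S$ have no sections. By (F3) and the K\"unneth formula, neither do $\Omega_D$ and $\mathcal End_0N$. Proposition \ref{prop:A1} and Lemma \ref{lem:r} give $H^1(X_*,\cS_{X_*})=0$. Hence $H^1(X,\cS_X)=0$ by \eqref{eq:restr}. \qed

\subsection{Proof of Theorem \ref{thmC} for $\Kum_n$}
Here $H^1(X_*,\cS_{X_*})$ is not zero, and we must show that none of its non-zero classes extends to $X$.

Take $S=C\times C$ for an elliptic curve $C$. The group $\mathrm{SL}_2(\mathbb Z)$ acts on $S$, and hence on all the spaces above. It acts symplectically on $X$, and by the standard representation on $W$.

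We have $T_0\bar D_{12}=W\otimes\rho'$, where $\rho'=\{z\in\rho:z_1=z_2\}$. The coordinates $z_3,\dots,z_m$ identify $\rho'$ with the permutation representation of $\mathfrak S_{m-2}$. Therefore $H^0(D,\Omega_D)^G\cong W^*$. Also $H^0(D,\mathcal End_0N)^G\cong\End_0W$. Proposition \ref{prop:A1}, Lemma \ref{lem:r} and \eqref{eq:restr} give $\mathrm{SL}_2(\mathbb Z)$-equivariant inclusions and an equivariant exact sequence
\[
H^1(X,\cS_X)\subset H^1(X_*,\cS_{X_*})\subset Q,\qquad 0\to W^*\to Q\to\End_0W .
\]
Use superscripts $\pm$ for the eigenspaces of $-1\in\mathrm{SL}_2(\mathbb Z)$. Then $Q^-=W^*$, and $Q^+$ embeds in $\End_0W$.

\smallskip
\emph{Step 1: the even part vanishes.} The space $H^1(X,\cS_X)^+$ is a subrepresentation of the irreducible three-dimensional representation $\End_0W$. It has even dimension by Corollary \ref{cor:even}. So it is zero.

\smallskip
\emph{Step 2: the odd classes on $X_*$.} For $\theta\in W^*=H^0(S,\Omega_S)$, put $\theta_{12}=\pr_1^*\theta+\pr_2^*\theta$. This form is $G_{12}$-invariant. By \eqref{eq:oneforms}, it descends to a regular $1$-form on $(\Bl_DP)/G_{12}$ near the divisor lying over $D_{12}$. The map $(\Bl_DP)/G_{12}\to X_*$ is \'etale along this divisor and maps it isomorphically onto $E_*$. So $\theta_{12}$ defines a section $\tilde\theta$ of $\Omega_{X_*}|_{E_*}$.

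If $t$ is a local equation of $E_*$, then $dt/t$ defines a section of $\Omega_{X_*}(E_*)|_{E_*}$ that is independent of the choice of $t$. Let $c_\theta\in H^1(X_*,\cS_{X_*})$ be the image of the symmetric product $(dt/t)\cdot\tilde\theta$ under the connecting map of
\begin{equation}\label{eq:polar}
0\to\cS_{X_*}\to\cS_{X_*}(E_*)\to\cS_{X_*}(E_*)|_{E_*}\to0 .
\end{equation}
The map $\theta\mapsto c_\theta$ is linear and equivariant, so $c_\theta$ is odd. In the charts of Proposition \ref{prop:A1}, the class $c_\theta$ is represented by the cocycle
\[
\Bigl(\frac{dt'}{t'}-\frac{dt}t\Bigr)\theta_{12}=2\,\frac{ds}s\,\theta_{12}.
\]
Its image in $Q$ is thus a non-zero multiple of $\theta_{12}|_{D_{12}}=2\pr_1^*\theta$. Hence $\theta\mapsto c_\theta$ is injective. As $\dim Q^-=2$, every class in $H^1(X_*,\cS_{X_*})^-$ is of the form $c_\theta$.

\smallskip
\emph{Step 3: if $\theta\neq0$, then $c_\theta$ does not extend to $X$.} Choose distinct points $o,o_4,\dots,o_m\in S$ with $3o+o_4+\dots+o_m=0$; for $m=3$ take $o=0$. Choose linear analytic coordinates $(x,y)$ on $S$, centred at $o$, with $dx=\theta$. For $(a,b)$ in a small bidisc $B$, consider the subscheme
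\[
\{x^3+ax+b=0,\ y=0\}\ \sqcup\ \{o_4,\dots,o_m\}.
\]
The roots $x_1,x_2,x_3$ of the cubic sum to zero, so this family defines a holomorphic map $j\colon B\to X$. We have $j^{-1}(X_*)=B\setminus\{0\}$.

Put $\delta=4a^3+27b^2$ and $\Gamma=\{\delta=0\}$. Near a point of $\Gamma\setminus\{0\}$, let $x_3$ be the simple root. A local equation of $E_*$ pulls back to $(x_1-x_2)^2$, which is $\delta$ times a unit. So $j^*E_*=\Gamma\setminus\{0\}$ as divisors. The form $\theta_{12}$ pulls back to $d(x_1+x_2)=-dx_3$.

Suppose that $c_\theta$ extends to $X$. Then its pull-back to the analytic cohomology group $H^1(B\setminus\{0\},\cS_B)$ vanishes, because it comes from $H^1(B,\cS_B)=0$. Pull-back of forms maps \eqref{eq:polar} to the analogous sequence for $\Gamma\setminus\{0\}\subset B\setminus\{0\}$. So the polar part $-(d\delta/\delta)\,dx_3$ lifts to a section $\varphi/\delta$ of $\cS_B(\Gamma)$ on $B\setminus\{0\}$. By Hartogs' theorem $\varphi$ extends to a holomorphic section of $\cS_B$ on $B$. It satisfies
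\[
\varphi=-d\delta\cdot dx_3\qquad\text{in }\cS_B|_{\Gamma\setminus\{0\}}.
\]

Parametrize $\Gamma$ by $(a,b)=(-3u^2,2u^3)$. The cubic is then $(x-u)^2(x+2u)$, so $x_3=-2u$. Differentiating $\delta$ and the relation $x_3^3+ax_3+b=0$ on $B$, and then evaluating along $\Gamma$, gives
\[
d\delta=108u^3(db+u\,da),\qquad -dx_3=\frac{db-2u\,da}{9u^2}.
\]
Let $\varphi_{bb}$ be the coefficient of $db^2$ in $\varphi$. We conclude that
\[
\varphi_{bb}(-3u^2,2u^3)=12u
\]
for small $u\neq0$. This is impossible, since the left side is holomorphic in $u$ with derivative zero at $u=0$.

Steps 2 and 3 give $H^1(X,\cS_X)^-=0$. Together with Step 1, this proves $H^1(X,\cS_X)=0$. \qed

\section{O'Grady's sixfolds}\label{sec:OG6}

The following lemma will be used for both of O'Grady's examples.

\begin{Lem}\label{lem:ad}
Let $X$ be a projective hyper-K\"ahler manifold of dimension at least $4$. Let $E\subset X$ be a prime divisor and $Z\subset X$ a closed subset of codimension at least $3$. Suppose that $E_*=E\setminus Z$ has a $\PP^1$-fibration $p\colon E_*\to\Delta$, with $K_\Delta$ trivial. Then $H^0(\Delta,p_*T_p)=0$.
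\end{Lem}

\begin{proof}
By adjunction, $T_p\cong K_{E_*}^{-1}\cong\cO_X(-E)|_{E_*}$. There is an exact sequence
\[
H^0(X\setminus Z,\cO(-E))\to H^0(E_*,\cO(-E)|_{E_*})\to H^1(X\setminus Z,\cO(-2E)).
\]
By (F3) the outer groups can be computed on $X$. There they vanish by Lemma \ref{lem:van}(1).
\end{proof}

Let $X\to K$ be O'Grady's symplectic resolution of the singular six-dimensional moduli space associated with an abelian surface $A$. We use the following results; see Mongardi--Rapagnetta--Sacc\`a \cite[\S2]{MRS} for (a), and \cite[\S1, \S\S4--5]{MRS} for their construction (b).
\begin{enumerate}
\item[(a)] The singular locus of $K$ is $\Sigma\cong(A\times A^\vee)/\pm1$. Its preimage in $X$ is a prime divisor $E$. The singular set $\Sigma_0$ of $\Sigma$ consists of $256$ points, and its preimage $Z\subset X$ is a union of $256$ quadric threefolds.
\item[(b)] There is a projective manifold $\bar P$ of type $\mathrm{K3}^{[3]}$ containing $256$ copies of $\PP^3$, whose complement $P$ carries an involution $\iota$ with $P/\iota\cong K\setminus\Sigma_0$. The fixed locus $D\subset P$ maps isomorphically onto $\Delta=\Sigma\setminus\Sigma_0$, and $X\setminus Z\cong(\Bl_DP)/\iota$.
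\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thmC} for $\mathrm{OG6}$]
We apply Proposition \ref{prop:A1} with $G=\langle\iota\rangle$ and $X_*=X\setminus Z$.

The variety $D\cong\Delta$ is the quotient by $\pm1$ of an abelian fourfold with its $2$-torsion points removed. Thus $K_D$ is trivial and $H^0(D,\Omega_D)=0$. By Lemma \ref{lem:ad},
\[
H^0(D,\mathcal End_0N)=H^0(\Delta,p_*T_p)=0.
\]
Since $K_P$ and $K_D$ are trivial, so is $\det N$. Hence $\Sym^2N^*\cong\mathcal End_0N$, and the target of $r_0$ is zero.

The complement of $P$ in $\bar P$ has codimension $3$. By (F3) and Section \ref{sec:K3n},
\[
H^1(P,\cS_P)=H^1(\bar P,\cS_{\bar P})=0 .
\]
So the source of $r_1$ is zero. Proposition \ref{prop:A1} gives $H^1(X_*,\cS_{X_*})=0$, and (F3) gives $H^1(X,\cS_X)=0$.
\end{proof}

\section{O'Grady's tenfolds}\label{sec:OG10}

In this case we restrict to the exceptional divisor and use Lemma \ref{lem:van}. Let $S$ be a projective K3 surface with a generic polarization, and put $M=S^{[2]}$. Let $X$ be O'Grady's symplectic resolution of the moduli space of semistable sheaves on $S$ with Mukai vector $(2,0,-2)$. The singular locus of that moduli space is $\Sym^2M$. Let $E\subset X$ be its reduced preimage, which is a prime divisor. Let $Z\subset E$ be the reduced preimage of the diagonal $M\subset\Sym^2M$.

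We use the following results of O'Grady \cite[\S\S1--2]{OG} and Lehn--Sorger \cite[\S2 and Th\'eor\`emes 1.1, 4.5]{LS}. For (b) see also \cite[Proposition 2.11]{BG}, and for (c) see also \cite[\S2]{MRS}.
\begin{enumerate}
\item[(a)] The variety $E_*=E\setminus Z$ is a $\PP^1$-fibration $p\colon E_*\to\Delta$ over $\Delta=\Sym^2M\setminus M$.
\item[(b)] The map $g\colon Z\to M$ is the bundle of Lagrangian planes in $T_M$. In particular, $Z$ is smooth of codimension $3$ in $X$.
\item[(c)] At each point of $Z$ there are analytic coordinates $u_1,\dots,u_{10}$ on $X$ in which $Z=\{u_1=u_2=u_3=0\}$ and $E=\{u_1u_2=u_3^2\}$.
\end{enumerate}
Put $X_*=X\setminus Z$. Let $\cU\subset g^*T_M$ be the tautological bundle of rank two.

\begin{Lem}\label{lem:E}
$H^1(E_*,\cS_{E_*})=0$.
\end{Lem}

\begin{proof}
The variety $\Delta$ is a free quotient by $\mathbb Z/2$ of the complement of the diagonal in $M\times M$. The diagonal has codimension $4$. By (F3), $H^0(\Delta,\Omega_\Delta)=0$ and
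\[
H^1(\Delta,\cS_\Delta)\subset H^1(M\times M,\cS_{M\times M})=H^1(M,\cS_M)^{\oplus2}=0 .
\]
Here we used the K\"unneth formula and Section \ref{sec:K3n}. The sum of the symplectic forms on the two factors descends to $\Delta$, so $K_\Delta$ is trivial. Hence $H^0(\Delta,p_*T_p)=0$ by Lemma \ref{lem:ad}. Now apply Lemma \ref{lem:P1} and the Leray spectral sequence of $p$.
\end{proof}

\begin{Lem}\label{lem:loc}
The local cohomology group $H^3_Z(X,\Omega_X(-2E))$ vanishes.
\end{Lem}

\begin{proof}
We first identify the normal bundle $N_Z$ and the line bundle $\cO(E)|_Z$. The fibres of $g$ are smooth quadrics, so $\sigma|_Z$ is pulled back from $M$. Thus $T_{Z/M}$ lies in the $\sigma$-orthogonal of $T_Z$, which is isomorphic to $N_Z^*$. Both have rank $3$, so
\[
N_Z^*\cong T_{Z/M}\cong\Sym^2\cU^*,\qquad \det N_Z\cong(\det\cU)^3 .
\]
By (c), the equation of $E$ defines a non-degenerate quadratic form on $N_Z$ with values in $\cO(E)|_Z$. Taking determinants gives $\cO(3E)|_Z\cong(\det\cU)^6$. Since $Z$ is simply connected, its Picard group is torsion-free. Therefore $\cO(E)|_Z\cong(\det\cU)^2$.

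For a vector bundle $F$ on $X$, the sheaves $\mathcal H^i_Z(F)$ vanish for $i\neq3$. So $H^3_Z(X,F)=H^0(X,\mathcal H^3_Z(F))$. The sheaf $\mathcal H^3_Z(F)$ is the increasing union of the sheaves $\mathcal Ext^3(\cO_X/I_Z^{k+1},F)$. The successive quotients are
\[
\Sym^kN_Z\otimes\det N_Z\otimes F|_Z\qquad(k\geq0).
\]
Take $F=\Omega_X(-2E)$. The bundle $\Omega_X|_Z$ is filtered with quotients $N_Z^*$, $g^*\Omega_M$ and $\Omega_{Z/M}$, and $g^*\Omega_M$ is an extension of $\cU^*$ by $\cU$. So it suffices to show that the bundles
\begin{equation}\label{eq:pieces}
\Sym^k(\Sym^2\cU)\otimes(\det\cU)^{-1}\otimes\mathcal W,\qquad
\mathcal W\in\{\Sym^2\cU^*,\ \cU^*,\ \cU,\ \Sym^2\cU\},\quad k\geq0,
\end{equation}
have no sections on $Z$.

These bundles are associated with $\cU$ by representations of $\mathrm{GL}_2$. They are therefore direct sums of bundles $\Sym^a\cU^*\otimes(\det\cU^*)^b$, with $a\ge0$ and $b\in\mathbb Z$. By the Borel--Weil theorem, the direct image of such a summand under $g$ is zero if $b<0$. If $b\geq0$, it is the tensor bundle on $M$ given by the irreducible representation of $\mathrm{Sp}_4$ of highest weight $(a+b,b)$. By (F2), the summand has no sections unless $a=b=0$.

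It remains to check that the trivial representation of $\mathrm{GL}_2$ does not occur in \eqref{eq:pieces}. For the four choices of $\mathcal W$, the scalar matrices act with weights $2k-4$, $2k-3$, $2k-1$ and $2k$. The weight is zero only for $k=2$, $\mathcal W=\Sym^2\cU^*$ and for $k=0$, $\mathcal W=\Sym^2\cU$. The corresponding representations of $\mathrm{SL}_2$ are
\[
(\Sym^4\C^2\oplus\C)\otimes\Sym^2\C^2\qquad\text{and}\qquad\Sym^2\C^2 .
\]
Neither has a non-zero invariant vector.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC} for $\mathrm{OG10}$]
Here $n=5$. Lemma \ref{lem:van}(1) and (F3) give
\begin{equation}\label{eq:twovan}
H^1(X_*,\cS_X(-E))=0,\qquad H^1(X_*,\Omega_X(-E))=0 .
\end{equation}
In the exact sequence
\[
H^2(X,\Omega_X(-2E))\to H^2(X_*,\Omega_X(-2E))\to H^3_Z(X,\Omega_X(-2E)),
\]
the outer terms vanish by Lemmas \ref{lem:van}(1) and \ref{lem:loc}. So the middle term vanishes. Together with the second equality in \eqref{eq:twovan}, the restriction sequence of $E_*\subset X_*$ now gives
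\[
H^1(E_*,\Omega_X(-E)|_{E_*})=0 .
\]
The conormal sequence of the smooth divisor $E_*$ induces an exact sequence
\[
0\to\Omega_X(-E)|_{E_*}\to\cS_X|_{E_*}\to\cS_{E_*}\to0 .
\]
By Lemma \ref{lem:E} we get $H^1(E_*,\cS_X|_{E_*})=0$. The first equality in \eqref{eq:twovan} then gives $H^1(X_*,\cS_X)=0$, and (F3) gives $H^1(X,\cS_X)=0$.
\end{proof}

This completes the proof of Theorem \ref{thmC}, and hence of Theorem \ref{thmA}.

\end{document}
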